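\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\snr}{{\sf snr}}

\title{Gaussian comparison for entropic doubling\\
and the optimal robustness factor of Gaussian codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For i.i.d.\ random vectors $X,X'$ in $\R^d$ and an independent Gaussian $Z$
with the same covariance, it is shown that
$h(X+X')-h(X+Z)\leq\frac d4\log\frac43$, which improves the golden-ratio bound
of Gavalakis, Kontoyiannis and Madiman. An error term linear in $d$ is
unavoidable: The inequality $h(X+X')\leq h(X+Z)$, proposed for $d=1$ by
Eskenazis, Nayar and Tkocz, fails by $cd$ in all sufficiently high dimensions.
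For power-constrained additive-noise channels, the worst-case ratio of capacity
to the rate of Gaussian codebooks is determined up to an additive constant at
every SNR. At low SNR it equals
$\frac{2}{\pi^2}\log\frac1\snr-\frac{4}{\pi^2}\log\log\frac1\snr+O(1)$,
whereas earlier bounds were of order $1/\snr$. No other input improves on this
by more than a constant factor, which answers a question of Zamir and Erez in
the negative. For vector channels, the best dimension-free ratio is shown to be
of order $\snr^{-1/2}$.
\end{abstract}

\section{Introduction}

Write $h(X)=-\int f\log f$ for the {\it entropy} of a random vector $X$ in
$\R^d$ with density $f$, with $h(X)=-\infty$ if there is no density, and write
$N(X)=e^{2h(X)/d}$ for its {\it entropy power}. We study how much entropy can be
lost when one term of an independent sum is exchanged for a Gaussian. We improve
the large-doubling bounds and the channel coding bounds of Gavalakis,
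Kontoyiannis and Madiman (GKM)~\cite{GKM}, and we give examples showing how far
such improvements can go.

\subsection{Large entropic doubling}

Let $X'$ be an independent copy of $X$. The {\it doubling constant}
$\sigma[X]=N(X+X')/(2N(X))$ is at least~1 by the entropy power inequality (EPI).
If $Z$ is an independent Gaussian with the same covariance as $X$,
then~\cite[Theorem~1]{GKM} gives,
\begin{equation}\label{eq:GKM}
h(X+Z)-h(X)\geq\frac d2\log\max\big\{\varphi\,\sigma[X],\,1+\sigma[X]\big\},
\qquad\varphi=\frac{1+\sqrt5}{2}.
\end{equation}
Both terms in the maximum can be improved by a single bound.

\begin{theorem}[Large doubling]\label{thm:doub}
Let $X$ have finite entropy and covariance $K_X$, let $Z$ be an independent
Gaussian with invertible covariance $K_Z$, and define $a>0$ by
$a^d=\det K_Z/\det K_X$. Then,
$$h(X+Z)-h(X)\geq\frac d4\log\big(1+(a^2+2a)\,\sigma[X]^2\big).$$
In particular, for $K_Z=K_X$ the right-hand side is
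$\frac d2\log\sqrt{1+3\sigma[X]^2}$.
\end{theorem}

Since $1+(a^2+2a)\sigma^2=(1+a\sigma)^2+2a\sigma(\sigma-1)$ and
$\sqrt3>\varphi$, this is strictly stronger than both~\eqref{eq:GKM}
and~\cite[Theorem~5]{GKM} whenever $\sigma[X]>1$. Equality holds for Gaussian
$X$ with $K_X$ proportional to $K_Z$.

\subsection{Replacing a summand by a Gaussian}

For $K_Z=K_X$, the natural target is the lower bound
$\frac d2\log(2\sigma[X])$, that is,
\begin{equation}\label{eq:ENT}
h(X+Z)\geq h(X+X').
\end{equation}
Eskenazis, Nayar and Tkocz~\cite{ENT} proved~\eqref{eq:ENT} for scale mixtures
of Gaussians on the line, and asked whether it holds for all real random
variables. The counterexamples in~\cite{ENT,MNT} need two summands with
different laws. In $\R^d$, the best earlier result known to us
is~\cite[Theorem~4]{GKM}, which gives~\eqref{eq:ENT} up to an error of
$\frac d2\log(2/\varphi)\approx0.106\,d$. We reduce this error, and we show that
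its order of growth is correct.

\begin{theorem}[Gaussian replacement]\label{thm:ENT}
Let $X,X'$ be i.i.d.\ in $\R^d$ with invertible covariance, and let $Z$ be an
independent Gaussian with the same covariance.

$(i)$ We always have
$h(X+Z)\geq h(X+X')-\frac d4\log\frac43$, where $\frac14\log\frac43\approx0.072$.

$(ii)$ There are constants $c>0$ and $d_0$ such that, for each $d\geq d_0$,
some symmetric $X$ with bounded density and identity covariance satisfies,
$$h(X+Z)\leq h(X+X')-cd.$$
\end{theorem}

So~\eqref{eq:ENT} is false for random vectors, and the best coefficient of
$\sigma[X]$ in~\eqref{eq:GKM} that is valid in all dimensions lies in
$[\sqrt3,2)$. We do not determine this coefficient, and we do not compute $c$
or $d_0$. The original question, in dimension one, is not settled here.

\subsection{Robustness of Gaussian channel codes}

Now let $Z$ be an arbitrary real-valued noise. The capacity of the channel with
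output $X+Z$ and power constraint $P$, and the rate of a Gaussian input
$X^*\sim N(0,P)$, are,
$$C(Z;P)=\sup_{\E X^2\leq P}I(X;X+Z),\qquad I^*(Z;P)=I(X^*;X^*+Z).$$
The fraction of capacity that Gaussian codebooks are guaranteed to achieve is,
$$\alpha(\snr):=\inf\Big\{\frac{I^*(Z;P)}{C(Z;P)}\;:\;\frac{P}{\Var(Z)}=\snr\Big\}.$$
By~\cite[Theorem~8]{GKM}, $1/\alpha(\snr)\leq3+2/\snr$. The half-a-bit bound
$C\leq I^*+\frac12\log2$ of Zamir and Erez~\cite{ZE}, together with
$I^*\geq\frac12\log(1+\snr)$, gives
$1/\alpha(\snr)\leq1+\log2/\log(1+\snr)$. Both estimates grow like $1/\snr$ at
low SNR. The true growth is exponentially slower. Let $\omega$ be Lambert's
function, defined for $t\geq0$ by $\omega(t)e^{\omega(t)}=t$.

\begin{theorem}[Optimal robustness of Gaussian inputs]\label{thm:main}
For every $\snr>0$,
$$\frac4{\pi^2}\big[\omega(\snr^{-1/2})-1\big]\;\leq\;\frac1{\alpha(\snr)}
\;\leq\;\frac4{\pi^2}\,\omega(\snr^{-1/2})+5.$$
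In particular, as $\snr\to0$,
$$\frac1{\alpha(\snr)}=\frac2{\pi^2}\log\frac1\snr
-\frac4{\pi^2}\log\log\frac1\snr+O(1).$$
\end{theorem}

For example, at $\snr=10^{-3}$ Gaussian codebooks achieve more than $16\%$ of
capacity for every noise, while the two earlier bounds guarantee less than
$0.15\%$.

Zamir and Erez also asked whether some input, Gaussian or not, achieves a fixed
fraction of capacity for all noise distributions; see~\cite[Section~4.1]{GKM}.
Theorem~\ref{thm:any} shows that none does. Theorem~\ref{thm:vec} gives the
dimension-free factor for vector channels, which improves $\snr/(3\snr+2)$ at
every SNR, also when $d=1$.

\subsection{Ideas and techniques}

Theorems~\ref{thm:doub} and~\ref{thm:ENT}$(i)$ follow the strategy of GKM of
bounding $h(X+X'+Z)$ from both sides. They are short consequences of an
inequality of Courtade~\cite{Courtade}, who himself applied its infinitesimal
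version to the doubling constant.

Theorem~\ref{thm:ENT}$(ii)$ has two ingredients. A soft-covering argument, in
the tradition of~\cite{Wyner,HV,Steinberg} and with Jensen's inequality used as
in~\cite{HK}, reduces the problem to a scalar inequality with an auxiliary
random variable. That inequality is then violated by perturbing a Gaussian.
Gaussian perturbations are also used in~\cite{AZ,ENT,MNT}. The point here is
that the gain is an {\it unbounded} linear functional, with respect to the norm
that measures the cost of the perturbation.

Theorem~\ref{thm:main} begins, like the half-a-bit bound, by adding $X^*$ to the
noise. This controls the Fisher information of the noise in terms of $I^*$. We
then bound capacity in terms of Fisher information, using a reference output
density built from a maximal function. The constant $\pi^2$ comes from
Wirtinger's inequality and a covering argument.

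\section{Preliminaries}

Logarithms are natural, $u_\pm=\max\{\pm u,0\}$, and $G$ denotes a standard
Gaussian independent of everything else. The {\it Fisher information} of $Y$
with density $f$ is $J(Y)=4\int\|\nabla\sqrt f\|^2$ if $\sqrt f$ has a
square-integrable weak gradient, and $J(Y)=\infty$ otherwise. When $d=1$ and
$J(Y)<\infty$, we work with the continuous version of $f$.

\medskip\noindent
{\bf Standing assumption.} All random vectors have finite second moments, and
the terms of a sum are independent. Channel noise has finite entropy; otherwise
$I^*=C=\infty$.

\medskip
We use three known results.

\begin{lemma}[{\cite{Courtade}}]\label{lem:courtade}
If $X_1,X_2,Z$ are independent random vectors in $\R^d$ and $Z$ is Gaussian,
then,
$$N(X_1+Z)N(X_2+Z)\geq N(X_1)N(X_2)+N(X_1+X_2+Z)N(Z).$$
\end{lemma}

\begin{lemma}[De Bruijn's identity \cite{Stam,Barron}]\label{lem:debruijn}
If $Z$ has finite entropy, then $s\mapsto J(Z+\sqrt sG)$ is nonincreasing on
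$[0,\infty)$, and $h(Z+\sqrt tG)-h(Z)=\frac12\int_0^tJ(Z+\sqrt sG)\,ds$ for all
$t>0$.
\end{lemma}

In particular,
\begin{equation}\label{eq:sandwich}
\frac P2J(X^*+Z)\leq I^*(Z;P)\leq\frac P2J(Z).
\end{equation}

\begin{lemma}[{\cite{HLP}}]\label{lem:HLP}
$(i)$ {\em (Wirtinger)} If $F$ is absolutely continuous on an interval of
length $x$ and vanishes at one endpoint, then
$\|F\|_2\leq\frac{2x}\pi\|F'\|_2$ on that interval.

$(ii)$ {\em (Hardy--Littlewood)} For nonnegative $u\in L^2(\R)$, the one-sided
maximal functions
$\mathcal M^\pm u(y)=\sup_{x>0}\frac1x\int_0^xu(y\pm t)\,dt$ satisfy
$\|\mathcal M^\pm u\|_2\leq2\|u\|_2$.
\end{lemma}

Finally, $\omega$ is increasing and concave with $\omega(0)=0$, hence
subadditive. Also $\omega(ct)\leq\omega(t)+\log c$ for $c\geq1$, and
$\omega(t)=\log t-\log\log t+o(1)$ as $t\to\infty$.

\section{Entropy comparison inequalities}

\subsection{Large doubling}

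\begin{proof}[Proof of Theorems~\ref{thm:doub} and~\ref{thm:ENT}$(i)$]
Lemma~\ref{lem:courtade}, followed by the EPI, gives,
\begin{equation}\label{eq:quad}
N(X+Z)^2\geq N(X)^2+N(Z)\big[N(X+X')+N(Z)\big].
\end{equation}
The sum $X+X'$ has covariance $2K_X$, so the maximum entropy property of the
Gaussian gives $N(Z)\geq\frac a2N(X+X')$. Therefore,
$$N(X+Z)^2\geq N(X)^2+\frac{a^2+2a}{4}N(X+X')^2.$$
Dividing by $N(X)^2$ proves Theorem~\ref{thm:doub}. Taking $a=1$ and discarding
$N(X)^2$ proves Theorem~\ref{thm:ENT}$(i)$.
\end{proof}

\noindent
{\bf Remark.} By~\eqref{eq:quad}, inequality~\eqref{eq:ENT} does hold whenever
$N(X+X')\leq\varphi N(Z)$. It can only fail when $X+X'$ is fairly close to
Gaussian in relative entropy per coordinate.

\subsection{A scalar perturbation}

Let $\gamma$ be the standard normal density on $\R$, let
$\gamma_2=\gamma*\gamma$, and in this subsection write
$\|u\|^2=\int u^2/\gamma_2$. For a density $q$ with mean 0 and variance 2, the
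relative entropy $D(q):=D(q\|\gamma_2)=h(\gamma_2)-h(q)$ satisfies
$0\leq D(q)\leq\|q-\gamma_2\|^2$.

Let $f_1$ be the uniform density on $[-a,a]$, where now $a=\sqrt3$, and put,
$$F=f_1*\gamma,\qquad\lambda=f_1*\log F.$$
Let $\mathcal V$ be the space of bounded, compactly supported, measurable
functions $m$ with $\int x^km(x)\,dx=0$ for $k=0,1,2$. Note that
$\|\gamma*m\|<\infty$ for $m\in\mathcal V$.

\begin{lemma}\label{lem:unbounded}
For any $\epsilon>0$ there is an even $m\in\mathcal V$ with $\int m\lambda=-1$
and $\|\gamma*m\|<\epsilon$.
\end{lemma}

\begin{proof}
We first show that $\lambda$ does not extend to an entire function. The
function,
$$F(z)=\frac{\gamma(z)}{2a}\int_{-a}^ae^{zt-t^2/2}\,dt,\qquad z\in\mathbb C,$$
is entire of order at most 2. It has a zero. Otherwise, Hadamard's
factorization theorem would make $F$ a Gaussian density, which is impossible
because the Fourier transform of $f_1$ has zeros.

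On the real line, $2a\lambda'(x)=\log F(x+a)-\log F(x-a)$. If $\lambda$ were
entire, then $F(z+a)=F(z-a)e^{2a\lambda'(z)}$ would hold on all of $\mathbb C$,
and the zero set of $F$ would be $2a$-periodic. But integration by parts gives,
$$\int_{-a}^ae^{zt-t^2/2}\,dt=\frac{e^{az-a^2/2}}{z}\big(1+o(1)\big),
\qquad\text{as }\mathrm{Re}\,z\to+\infty,$$
so $F$ has no zeros far to the right. This is a contradiction.

Now suppose that $|\int m\lambda|\leq C\|\gamma*m\|$ for some $C$ and all
$m\in\mathcal V$. By the Hahn--Banach and Riesz theorems, there is a $g$ with
$\int g^2\gamma_2<\infty$ such that,
$$\int m\lambda=\int(\gamma*m)\,g=\int m\,(\gamma*g),\qquad m\in\mathcal V.$$
Here $\gamma*g$ is entire, by the Cauchy--Schwarz inequality, since
$\int|\gamma(z-y)|^2\gamma_2(y)^{-1}dy$ is locally bounded in $z\in\mathbb C$.
The continuous function $\lambda-\gamma*g$ annihilates $\mathcal V$, so it is a
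polynomial of degree at most~2. Then $\lambda$ is entire, which we have ruled
out.

Hence there is an $m\in\mathcal V$ with $\int m\lambda=-1$ and
$\|\gamma*m\|<\epsilon$. Since $\lambda$ and $\gamma$ are even, the even part of
$m$ has the same properties.
\end{proof}

\begin{proposition}\label{prop:scalar}
There is a pair $(U,\xi)$, with $U\in\{0,1\}$ and with the conditional densities
of $\xi$ given $U$ bounded, even and of variance~1, such that the following
holds. If $(U',\xi')$ is an independent copy and $W=\xi+\xi'$, then,
$$\Delta:=h(W)+h(W|U,U')-2h(\xi+G|U)>0.$$
\end{proposition}

\begin{proof}
Fix $K\geq2$ with $f_1\leq K\gamma$, and put $B=8K^4+2\log K$. By
Lemma~\ref{lem:unbounded} and scaling, there is an even $m\in\mathcal V$ with,
$$\int m\lambda=-B,\qquad12\|\gamma*m\|^2<B.$$
For small $p>0$, the function $f_0=\gamma+pm$ is an even density with variance 1
and $f_0\leq K\gamma$. Let $\mathbb P(U=1)=p$, and let $\xi$ have density $f_u$
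given $U=u$. Its marginal density is $\bar f=(1-p)f_0+pf_1$. All the sums below
have mean 0 and variance 2, so,
\begin{align*}
\Delta&=2(1-p)D(f_0*\gamma)+2pD(F)-D(\bar f*\bar f)\\
&\qquad-(1-p)^2D(f_0*f_0)-2p(1-p)D(f_1*f_0)-p^2D(f_1*f_1)\\
&\geq2p\big[h(f_1*f_0)-h(F)\big]-D(f_0*f_0)-p^2D(f_1*f_1)-D(\bar f*\bar f).
\end{align*}
We estimate these four terms as $p\to0$, with $m$ fixed.

First, $f_1*f_0=F+p\,f_1*m$, where $f_1*m$ is bounded, compactly supported and
has integral zero, while $F$ is continuous and positive. Hence,
$$h(f_1*f_0)-h(F)=-p\int(f_1*m)\log F+O(p^2)=Bp+O(p^2).$$
Second, $f_0*f_0-\gamma_2=2p\,\gamma*m+p^2m*m$, so,
$$D(f_0*f_0)\leq\delta:=\|f_0*f_0-\gamma_2\|^2=4p^2\|\gamma*m\|^2+O(p^3).$$
Third, $f_1*f_1\leq K^2\gamma_2$, so $D(f_1*f_1)\leq2\log K$. Fourth,
$$|\bar f*\bar f-f_0*f_0|=p\,|(f_1-f_0)*(\bar f+f_0)|\leq2K^2p\,\gamma_2,$$
so $D(\bar f*\bar f)\leq2\delta+8K^4p^2$. Altogether,
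$$\Delta\geq2Bp^2-3\delta-Bp^2+O(p^3)=\big(B-12\|\gamma*m\|^2\big)p^2+O(p^3),$$
which is positive for small $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ENT}$(ii)$}

Keep the notation of Proposition~\ref{prop:scalar}, and set,
$$R=\frac12I(U,U';W)+\frac\Delta4,\qquad M=\lceil e^{dR}\rceil\geq2.$$
Draw a codebook $\mathbf U_1,\dots,\mathbf U_M\in\{0,1\}^d$ whose entries
$U_{j,i}$ are i.i.d.\ copies of $U$. Given the codebook, let $X$ and $X'$ be
i.i.d.\ with density,
$$\frac1M\sum_{j=1}^M\prod_{i=1}^df_{U_{j,i}}(x_i).$$
For every codebook, this density is bounded and symmetric, and it has identity
covariance. Thus we may take $Z$ to be standard Gaussian. Below, entropies are
computed for a fixed codebook, and $\E h(\cdot)$ is their average over the
codebook.

Conditioning on the index $j$ lowers the entropy by at most $\log M$, so,
\begin{equation}\label{eq:upper}
\E h(X+Z)\leq\log M+d\,h(\xi+G|U).
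\end{equation}

For the sum $X+X'$, let $q(\cdot)$, $q(\cdot|u)$ and $q(\cdot|u,u')$ be the
$d$-fold products of the density of $W$, of $W$ given $U$, and of $W$ given
$(U,U')$, respectively. The density of $X+X'$ is
$(1-\frac1M)Q+\frac1MQ_0$, where,
$$Q=\frac1{M(M-1)}\sum_{j\neq k}q(\cdot|\mathbf U_j,\mathbf U_k),\qquad
Q_0=\frac1M\sum_jq(\cdot|\mathbf U_j,\mathbf U_j).$$
We have $Q_0\leq K^d$, so $h(Q_0)\geq-d\log K$, and also
$h(Q)\leq\frac d2\log(4\pi e)$. Concavity of the entropy therefore gives
$h(X+X')\geq h(Q)-O(d/M)$, uniformly in the codebook.

By symmetry among the pairs $j\neq k$, we have
$\E h(Q)=-\E\log Q(\mathbf W)$, where $\mathbf W$ is drawn from
$q(\cdot|\mathbf U_1,\mathbf U_2)$. The remaining codewords are independent of
$(\mathbf U_1,\mathbf U_2,\mathbf W)$. Averaging over them inside the logarithm,
by Jensen's inequality, yields,
$$\E h(Q)\geq-\E\log\Big[q(\mathbf W)+\frac2Mq(\mathbf W|\mathbf U_1)
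+\frac2Mq(\mathbf W|\mathbf U_2)+\frac4{M^2}q(\mathbf W|\mathbf U_1,\mathbf U_2)\Big].$$
The scalar densities are bounded and have finite variance, so their
log-likelihoods are integrable. By the law of large numbers, $\frac1d$ times the
logarithms of the four terms converge in $L^1$ to,
$$-h(W),\quad-R-h(W|U),\quad-R-h(W|U'),\quad-2R-h(W|U,U').$$
Since $U$ and $U'$ are independent, $2R>I(U,U';W)\geq2I(U;W)$, so the first
limit is the largest. Bounding the sum by four times its largest term gives
$\liminf_d\frac1d\E h(X+X')\geq h(W)$. Together with~\eqref{eq:upper},
$$\liminf_{d\to\infty}\frac1d\,\E\big[h(X+X')-h(X+Z)\big]
\geq h(W)-R-h(\xi+G|U)=\frac\Delta4.$$
Hence for every large $d$ some codebook satisfies the claim with $c=\Delta/8$.
\qed

\section{Channel coding bounds}

\subsection{Robustness of Gaussian inputs}

Two further results complement Theorem~\ref{thm:main}. The first says that the
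logarithmic loss is not particular to the Gaussian. Every input suffers it, even
one chosen with knowledge of a bound on the noise power.

\begin{theorem}[No input achieves a fixed fraction of capacity]\label{thm:any}
There is an absolute constant $c$ with the following property. For any
$0<P<N_0$ and any input $X$ with $\E X^2\leq P$, there is a noise $Z$ with
$\Var(Z)\leq N_0$ and $0<C(Z;P)<\infty$, such that,
$$I(X;X+Z)\leq\frac{c}{\log(N_0/P)}\,C(Z;P).$$
\end{theorem}

For noise $Z$ in $\R^d$ with covariance $K_Z$, define $C(Z;P)$ by the constraint
$\E\|X\|^2\leq dP$, define $I^*(Z;P)$ by the input $X^*\sim N(0,P\,\mathrm I_d)$,
and put $\snr=dP/\mathrm{tr}K_Z$.

\begin{theorem}[Dimension-free robustness]\label{thm:vec}
In every dimension,
$$I^*(Z;P)\geq\frac12\sqrt{\frac{\snr}{1+\snr}}\;C(Z;P).$$
Conversely, for every $\snr\leq1/4$ there is a vector channel with
$I^*(Z;P)\leq3\sqrt{\snr}\,C(Z;P)$.
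\end{theorem}

Since $2\sqrt{1+1/\snr}\leq2+1/\snr$, this factor always exceeds
$\snr/(3\snr+2)$.

\subsection{Bibliographical comments}

For a fixed regular noise and weak inputs, the approximation
$I(X;X+Z)\approx\frac12\Var(X)J(Z)$ is classical; see, e.g.,~\cite{PvdM}. It is
not uniform over power-constrained inputs. Verd\'u's formula for capacity per
unit cost~\cite{Verdu} shows that $C(Z;P)/P\to\infty$ as $P\to0$ when the noise
has bounded support, and our examples use the on-off inputs suggested by that
formula. Proposition~\ref{prop:fisher} below is a substitute for the weak-signal
approximation that holds for all inputs and all noise densities. Its proof uses
the standard device of bounding mutual information through a reference output
distribution~\cite{LM}. It also refines the familiar comparison of relative
entropy with Hellinger distance under a bounded likelihood ratio~\cite{BM}. For
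the particular case of uniform noise, the capacity was recently found by
Zhang~\cite{Zhang}.

\subsection{Capacity and Fisher information}

Throughout this subsection, $Y$ is a real random variable with density
$f=\psi^2$, $\psi\geq0$, and with $J=J(Y)<\infty$. For $x\in\R$ and $s>0$,
define,
$$T(x,s)=(1-e^{-s/2})^2\int f(t)\,\mathbf 1\{f(t+x)\leq e^{-s}f(t)\}\,dt.$$
Apart from the prefactor, this is the probability that a shift by $x$ moves $Y$
to a point where the density is smaller by a factor of at least $e^s$.

\begin{lemma}\label{lem:layer}
Let $\epsilon>0$ and $S(x)=2\log(1+|x|/\sqrt\epsilon)$. For any input $X$,
$$I(X;X+Y)\leq\epsilon J+\frac J2\,\E X^2+\E\int_0^{S(X)}T(X,s)\,ds.$$
\end{lemma}

\begin{proof}
Let $g(y)=\sup_{x\neq0}(\psi(y-x)-\psi(y))_+/|x|$. Then
$g\leq\max\{\mathcal M^+(\psi'_+),\mathcal M^-(\psi'_-)\}$, so
Lemma~\ref{lem:HLP}$(ii)$ gives $\int g^2\leq4\int(\psi')^2=J$. Put
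$r=f+\epsilon g^2$ and $f_x(y)=f(y-x)$. Then $r\geq f$, and,
$$f_x\leq(\psi+|x|g)^2\leq e^{S(x)}r.$$
Using $r/\int r$ as a reference output density, and noting that
$\log\int r\leq\epsilon J$, we get,
\begin{equation}\label{eq:dual}
I(X;X+Y)\leq\epsilon J+\E\int f_X\log\frac{f_X}{r}
\leq\epsilon J+\E\int\Big[f_X\min\Big\{\log\frac{f_X}f,S(X)\Big\}-f_X+f\Big].
\end{equation}
We claim that, for all $a,b,S\geq0$,
\begin{equation}\label{eq:pointwise}
a\min\Big\{\log\frac ab,S\Big\}-a+b\leq2(\sqrt a-\sqrt b)^2
+a\int_0^S(1-e^{-s/2})^2\,\mathbf 1\{b\leq e^{-s}a\}\,ds,
\end{equation}
where the first term is zero if $a=0$. That case is trivial, so by homogeneity
take $a=1$ and $b=e^{-t}$, $t\in(-\infty,\infty]$. The left-hand side minus
$2(\sqrt a-\sqrt b)^2$ is,
$$\min\{t,S\}-3+4e^{-t/2}-e^{-t}.$$
For $t\leq S$ this equals $\int_0^t(1-e^{-s/2})^2ds$, which is nonpositive when
$t<0$. For $t\geq S$ it is decreasing in $t$. This
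proves~\eqref{eq:pointwise}.

Now apply~\eqref{eq:pointwise} in~\eqref{eq:dual}, and use
$\int(\psi(y-x)-\psi(y))^2dy\leq x^2\int(\psi')^2=x^2J/4$.
\end{proof}

The function $f$ vanishes at $\pm\infty$ and $f'=2\psi\psi'$ is integrable, so
we may define,
$$V:=\int f'_+=\int f'_-.$$
By the Cauchy--Schwarz inequality, $V^2\leq4\int(\psi'_\pm)^2$ for both signs.
These two upper bounds add up to $J$, so,
\begin{equation}\label{eq:onesided}
0<V^2\leq4\int(\psi'_\pm)^2\leq J-V^2.
\end{equation}

\begin{lemma}\label{lem:cover}
For all $x\in\R$ and $s>0$,
$$T(x,s)\leq x^2(J-V^2)\Big(\frac1{\pi^2}+0.15\,e^{-s/2}\Big),
\qquad T(x,s)\leq|x|V.$$
\end{lemma}

\begin{proof}
By reflection, assume $x>0$. Put $\eta=e^{-s/2}$, and consider the closed set
$A=\{t:\psi(t+x)\leq\eta\psi(t)\}$, so that $T(x,s)=(1-\eta)^2\int_Af$. The
second bound follows from,
$$T(x,s)\leq(1-\eta^2)\int_Af\leq\int\big(f(t)-f(t+x)\big)_+dt\leq xV.$$

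For the first, fix $t_0\in A$, let $L=[t_0,t_0+x]$, and let
$H(t)=\int_t^{t_0+x}\psi'_-$. On $L$ we have $\psi(t)\leq\psi(t_0+x)+H(t)$.
Taking $t=t_0$ and using $t_0\in A$ gives,
$$\psi(t_0+x)\leq\frac\eta{1-\eta}H(t_0)
\leq\frac\eta{1-\eta}\sqrt x\,\|\psi'_-\|_{L^2(L)}.$$
Applying Lemma~\ref{lem:HLP}$(i)$ to $H$, we obtain,
\begin{equation}\label{eq:local}
\|\psi\|_{L^2(L)}\leq x\Big(\frac2\pi+\frac\eta{1-\eta}\Big)\|\psi'_-\|_{L^2(L)}.
\end{equation}
Given $n$, let $t_1=\min(A\cap[-n,\infty))$ and
$t_{k+1}=\min(A\cap[t_k+x,\infty))$, stopping if the set is empty. The intervals
$[t_k,t_k+x]$ have disjoint interiors and cover $A\cap[-n,\infty)$. Summing the
square of~\eqref{eq:local} over them and letting $n\to\infty$ gives,
$$T(x,s)\leq x^2\Big(\frac2\pi(1-\eta)+\eta\Big)^2\int(\psi'_-)^2
\leq x^2\Big(\frac4{\pi^2}+\Big(1-\frac4{\pi^2}\Big)\eta\Big)\frac{J-V^2}4,$$
where the last step uses convexity in $\eta$ and~\eqref{eq:onesided}. Finally,
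$(1-4/\pi^2)/4<0.15$.
\end{proof}

\begin{proposition}\label{prop:fisher}
For every $P>0$,
$$C(Y;P)\leq PJ(Y)\Big[0.9+\frac2{\pi^2}\,
\omega\Big(12\pi^2\sqrt{\Var(Y)/P}\Big)\Big].$$
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:layer} with $\epsilon=P/12$. Put
$x_0=\pi^2V/(J-V^2)$. We claim that, for all $x$,
\begin{equation}\label{eq:allx}
\int_0^{S(x)}T(x,s)\,ds\leq x^2\Big[\frac{J-V^2}{\pi^2}S(x_0)+0.3J\Big].
\end{equation}
For $|x|\leq x_0$, this follows by integrating the first bound of
Lemma~\ref{lem:cover}. For $|x|>x_0$, concavity gives
$S(x)\leq|x|S(x_0)/x_0$. The second bound of Lemma~\ref{lem:cover} then shows
that the integral is at most $x^2VS(x_0)/x_0$, which is the first term
in~\eqref{eq:allx}.

Next, $f\leq V$ everywhere. Among densities bounded by $V$, a uniform density
has the least variance, so $1/V\leq\sqrt{12\Var(Y)}$. Writing
$u=V^2/(J-V^2)$ and $\Lambda=12\pi^2\sqrt{\Var(Y)/P}$, we have
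$x_0/\sqrt\epsilon=\pi^2u/(V\sqrt\epsilon)\leq\Lambda u$ and $J-V^2=J/(1+u)$.
Thus,
$$\frac{J-V^2}{\pi^2}S(x_0)\leq\frac{2J}{\pi^2}\,\beta,
\qquad\text{where }\beta=\frac{\log(1+\Lambda u)}{1+u}.$$
Since $1+\Lambda u=e^\beta e^{\beta u}\geq1+\beta e^\beta u$, we have
$\beta\leq\omega(\Lambda)$. Substituting into Lemma~\ref{lem:layer}, for any $X$
with $\E X^2\leq P$,
$$I(X;X+Y)\leq PJ\Big[\frac1{12}+\frac12+0.3+\frac2{\pi^2}\omega(\Lambda)\Big],$$
and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $w=\omega(\snr^{-1/2})$ and $I^*=I^*(Z;P)$.

\medskip\noindent
{\it Upper bound.} Let $Y=X^*+Z$. For any input $X$,
$$I(X;X+Z)=h(X+Z)-h(Z)\leq h(X+Y)-h(Z)=I^*+I(X;X+Y).$$
Hence $C(Z;P)\leq I^*+C(Y;P)$. We have $PJ(Y)\leq2I^*$ by~\eqref{eq:sandwich},
and $\sqrt{\Var(Y)/P}\leq1+\snr^{-1/2}$. Proposition~\ref{prop:fisher} and the
properties of $\omega$ give,
$$\frac{C(Z;P)}{I^*}\leq2.8+\frac4{\pi^2}\,\omega\big(12\pi^2(1+\snr^{-1/2})\big)
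\leq2.8+\frac4{\pi^2}\big[\log(12\pi^2)+\omega(1)+w\big].$$
Since $\log(12\pi^2)<4.78$ and $\omega(1)<0.57$, the last expression is less
than $5+\frac4{\pi^2}w$.

\medskip\noindent
{\it Lower bound.} For $b>0$, let $Z_b$ have density,
$$f(t)=\frac2{b+1}\times\begin{cases}
\cos^2\big(\frac{\pi t}{2b}\big),&-b\leq t\leq0,\\[2pt]
\cos^2\big(\frac{\pi t}2\big),&0\leq t\leq1,
\end{cases}$$
and $f=0$ elsewhere. Direct computation gives,
$$J(Z_b)=\frac{\pi^2}b,\qquad\mathbb P(Z_b>0)=\frac1{b+1},\qquad
\Var(Z_b)\leq\frac{(b+1)^2}4.$$
For $P<1$, let $X$ equal 1 with probability $P$ and 0 otherwise. The event
$E=\{X+Z_b>1\}$ has probability $P/(b+1)$, and it forces $X=1$. By data
processing,
\begin{equation}\label{eq:onoff}
C(Z_b;P)\geq I(X;\mathbf 1_E)\geq\frac P{b+1}\log\frac1P.
\end{equation}
On the other hand, $I^*(Z_b;P)\leq\pi^2P/(2b)$ by~\eqref{eq:sandwich}.

There is nothing to prove if $w\leq1$. Otherwise take $b=w-1$ and
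$P=\snr\,\Var(Z_b)$. Since $\snr=w^{-2}e^{-2w}$, we have $P\leq e^{-2w}$, and so,
$$\frac{C(Z_b;P)}{I^*(Z_b;P)}\geq\frac2{\pi^2}\cdot\frac b{b+1}\log\frac1P
\geq\frac4{\pi^2}(w-1).$$
The expansion as $\snr\to0$ follows from that of $\omega$. \qed

\medskip\noindent
{\bf Remark.} The multiple access bound in~\cite[Theorem~9]{GKM} is obtained by
applying the single-user inequality conditionally on a time-sharing variable.
Each factor $\snr/(3\snr+2)$ there can therefore be replaced by $\alpha(\snr)$.

\subsection{Arbitrary inputs}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
By scaling, take $P=1$. We will choose $Z=\ell Z_1$ for some
$\ell\in[N_0^{1/4},N_0^{1/2}]$, where $Z_1$ is the noise $Z_b$ above with $b=1$.
Then $\Var(Z)\leq N_0$, the capacity is finite, and by~\eqref{eq:onoff},
\begin{equation}\label{eq:caplower}
C(\ell Z_1;1)=C(Z_1;\ell^{-2})\geq\ell^{-2}\log\ell.
\end{equation}
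Below, $c_1,c_2,c_3$ are absolute constants.

For $Y=Z_1$ we have $\psi(t)=\cos(\pi t/2)\geq1-|t|$ on $[-1,1]$, and $\psi$ is
$\frac\pi2$-Lipschitz on $\R$. If $\psi(t+x)\leq\psi(t)/2$, then
$\psi(t)\leq\pi|x|$. The points $t\in[-1,1]$ with this property form a set of
measure at most $2\pi|x|$, on which $f\leq\pi^2x^2$. Hence,
$$T(x,s)\leq\min\{2\pi^3|x|^3,1\},\qquad s\geq\log4.$$
For $s<\log4$, Lemma~\ref{lem:cover} gives $T(x,s)\leq c_1x^2$. With
$\epsilon=\ell^{-2}$ we have $S(x)\leq2\log\ell+2\log(1+|x|)$. Since
$\min\{|x|^3,1\}\log(1+|x|)\leq x^2$, it follows that,
$$\int_0^{S(x)}T(x,s)\,ds\leq c_2\big[x^2+\min\{|x|^3,1\}\log\ell\big].$$
Lemma~\ref{lem:layer}, applied to the input $X/\ell$, now gives,
\begin{equation}\label{eq:anyupper}
I(X;X+\ell Z_1)\leq c_3\,\ell^{-2}\big[1+\tau(\ell)\log\ell\big],
\qquad\tau(\ell):=\E\min\{|X|^3/\ell,\ \ell^2\}.
\end{equation}
An input of bounded power cannot make $\tau$ large at every scale, because,
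$$\int_0^\infty\tau(\ell)\,\frac{d\ell}\ell=\frac32\,\E X^2\leq\frac32.$$
So some $\ell\in[N_0^{1/4},N_0^{1/2}]$ has $\tau(\ell)\leq6/\log N_0$. For this
$\ell$, the ratio of~\eqref{eq:anyupper} to~\eqref{eq:caplower} is at most
$c_3[1/\log\ell+\tau(\ell)]\leq10c_3/\log N_0$.
\end{proof}

\subsection{Vector channels}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
We run the argument of Zamir and Erez with a Gaussian of larger power. Let
$t\geq1$ and $I^*=I^*(Z;P)$. For any admissible input $X$,
\begin{align*}
I(X;X+Z)&\leq\big[h(Z+\sqrt tX^*)-h(Z)\big]+I(X;X+Z+\sqrt tX^*)\\
&\leq tI^*+I(X;X+\sqrt tX^*)\;\leq\;tI^*+\frac d{2t}.
\end{align*}
The second step uses the concavity implied by Lemma~\ref{lem:debruijn} and data
processing. The third uses the capacity $\frac d2\log(1+1/t)$ of the Gaussian
channel. By the EPI and the bound $N(Z)\leq2\pi e\,\mathrm{tr}(K_Z)/d$,
$$I^*\geq\frac d2\log(1+\snr)\geq\frac d2\cdot\frac\snr{1+\snr}.$$
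Choosing $t=\sqrt{1+1/\snr}$ therefore gives $C(Z;P)\leq2tI^*$.

For the converse, take $P=1$ and $d=\lceil\snr^{-1/2}\rceil$, so that
$2\leq d\leq1/\snr$. Let $Z$ have independent Gaussian coordinates. The first
has variance $d$, and the others have a common variance, necessarily at least
$1/\snr$, chosen so that $\mathrm{tr}K_Z=d/\snr$. Putting all the power in the
first coordinate shows that $C(Z;1)\geq\frac12\log2$, while,
$$I^*(Z;1)\leq\frac12\Big[\frac1d+(d-1)\,\snr\Big]\leq\sqrt\snr.$$
Since $2/\log2<3$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AZ} E.~Abbe and L.~Zheng. A coordinate system for Gaussian networks.
{\it IEEE Trans. Inform. Theory}, 58(2), 2012.

\bibitem{Barron} A.R.~Barron. Entropy and the central limit theorem.
{\it Ann. Probab.}, 14(1):336--342, 1986.

\bibitem{BM} L.~Birg\'e and P.~Massart. Minimum contrast estimators on sieves:
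Exponential bounds and rates of convergence. {\it Bernoulli}, 4(3), 1998.

\bibitem{Courtade} T.A.~Courtade. Strengthening the entropy power inequality.
arXiv:1602.03033, 2016. Journal version: A strong entropy power inequality.
{\it IEEE Trans. Inform. Theory}, 64(4), 2018.

\bibitem{ENT} A.~Eskenazis, P.~Nayar, and T.~Tkocz. Gaussian mixtures: Entropy
and geometric inequalities. {\it Ann. Probab.}, 46(5):2908--2945, 2018.

\bibitem{GKM} L.~Gavalakis, I.~Kontoyiannis, and M.~Madiman. The entropic
doubling constant and robustness of Gaussian codebooks for additive-noise
channels. arXiv:2403.07209, 2024.

\bibitem{HV} T.S.~Han and S.~Verd\'u. Approximation theory of output statistics.
{\it IEEE Trans. Inform. Theory}, 39(3), 1993.

\bibitem{HLP} G.H.~Hardy, J.E.~Littlewood, and G.~P\'olya. {\it Inequalities}.
Cambridge University Press, second edition, 1952.

\bibitem{HK} J.~Hou and G.~Kramer. Informational divergence approximations to
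product distributions. In {\it Proc. Canadian Workshop on Information Theory},
2013.

\bibitem{LM} A.~Lapidoth and S.M.~Moser. Capacity bounds via duality with
applications to multiple-antenna systems on flat-fading channels.
{\it IEEE Trans. Inform. Theory}, 49(10), 2003.

\bibitem{MNT} M.~Madiman, P.~Nayar, and T.~Tkocz. Two remarks on generalized
entropy power inequalities. arXiv:1904.02314, 2019.

\bibitem{PvdM} V.V.~Prelov and E.C.~van der Meulen. An asymptotic expression for
the information and capacity of a multidimensional channel with weak input
signals. {\it IEEE Trans. Inform. Theory}, 39(5), 1993.

\bibitem{Stam} A.J.~Stam. Some inequalities satisfied by the quantities of
information of Fisher and Shannon. {\it Inform. Control}, 2(2), 1959.

\bibitem{Steinberg} Y.~Steinberg. Resolvability theory for the multiple-access
channel. {\it IEEE Trans. Inform. Theory}, 44(2), 1998.

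\bibitem{Verdu} S.~Verd\'u. On channel capacity per unit cost.
{\it IEEE Trans. Inform. Theory}, 36(5), 1990.

\bibitem{Wyner} A.D.~Wyner. The common information of two dependent random
variables. {\it IEEE Trans. Inform. Theory}, 21(2), 1975.

\bibitem{ZE} R.~Zamir and U.~Erez. A Gaussian input is not too bad.
{\it IEEE Trans. Inform. Theory}, 50(6):1362--1367, 2004.

\bibitem{Zhang} Y.~Zhang. Capacity of uniform noise channels under average input
power constraints. arXiv:2607.14352, 2026.

\end{thebibliography}

\end{document}
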